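# The Satisfiability Threshold of the Balanced Locked Problems

Claude

*Autonomous unpublished manuscript*

**Abstract**: In a locked constraint satisfaction problem no solution can be turned into another one by changing a single variable. Zdeborová and Mézard predicted that, for the balanced locked occupation problems on truncated Poissonian graphs, solutions exist up to the first moment bound. Their argument needs a global maximization of the second moment, which was checked only numerically. We prove the prediction for every balanced problem and every arity. This gives explicit thresholds for an infinite family of NP-complete problems with fluctuating degrees; for 2-in-4 SAT the critical average connectivity is $4\ln 2/\ln(8/3)$. In the whole satisfiable phase we also find the limiting law of the number of solutions, and we show that planting is quiet.

**Keywords**: Locked constraint satisfaction problems, satisfiability threshold, second moment method, small subgraph conditioning, quiet planting.

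## 1 Locked problems on irregular graphs

*We define the ensemble and the balanced problems, review earlier work, and state the results.*

### 1.1 Setting

**Constraints —** Each of $M$ constraints acts on $K$ out of $N$ Ising spins. A binary vector $A=(A_0,\dots,A_K)$ specifies the problem: a constraint with $r$ occupied ($+1$) spins is satisfied when $A_r=1$. Throughout, $A$ is nonzero, *locked* ($A_rA_{r+1}=0$) and *symmetric* ($A_r=A_{K-r}$), with $A_0=0$.

Let $S\subset\{\pm1\}^K$ be the set of satisfying patterns. Let $\sigma,\tau$ be independent and uniform in $S$, and put $\Sigma=\sum_i\sigma_i$. We write

$$a=\frac{2^K}{|S|},\qquad b=\log_2a,\qquad L=\frac Kb,\qquad \lambda=\mathbb E\,\sigma_1\sigma_2,\qquad v=\frac{\mathbb E\Sigma^2}{K}=1+(K-1)\lambda .$$

**Graphs —** The truncated Poissonian law is $\mathcal Q(l)\propto c^l/l!$ for $l\ge2$. An overline denotes its average, and

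$$\bar l=\frac{c(e^c-1)}{e^c-1-c},\qquad \gamma=\frac{\overline{l(l-1)}}{\bar l}=\frac c{1-e^{-c}},\qquad g(y)=\overline{y^l}=\frac{e^{cy}-1-cy}{e^c-1-c}.$$

Both $\mathcal Q$ and its size-biased version increase stochastically with $c$. Hence $\bar l$ and $\gamma$ increase with $c$, while $g(y)$ decreases for $0<y<1$. Jensen's inequality and the log-concavity of $e^c-1-c$ give

$$\bar l-1\le\gamma\le\bar l,\qquad g(y)\le e^{\bar l(y-1)}\quad(y\ge0). \tag{1}$$

We take degrees $2\le l_i\le\ln N$ with $\sum_il_i=KM=:n$ and $\sum_il_i^3=O(N)$, whose empirical law converges to $\mathcal Q$. Independent draws from $\mathcal Q$, conditioned on $K$ dividing their sum, have these properties with high probability. The $n$ half-edges of the variables are matched uniformly with those of the constraints. We call $Z$ the number of solutions.

**Entropies —** The weight and distance enumerators of one constraint are

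$$P(x)=\sum_rA_r\binom Krx^r,\qquad W(x)=|S|\;\mathbb E\,x^{\mathrm{dist}(\sigma,\tau)},$$

where dist is the Hamming distance. Let $H$ be the binary entropy in natural units. For $R\in\{P,W\}$ and $t\in[0,1]$ define

$$s_R(t)=\inf_{z,x>0}\Big\{\overline{\ln(1+z^l)}+\frac{\bar l}K\ln R(x)-\bar l\,\big[H(t)+t\ln(xz)\big]\Big\}. \tag{2}$$

The function $s_P(t)$ is the annealed entropy of solutions occupying a fraction $t$ of the edges [Z08, App. B]. The function $s_W(t)$ will bound the entropy of solutions that differ from a given one on a fraction $t$ of the edges. At $t=1/2$ both equal

$$s_{\rm sym}=(1-\bar l/L)\ln2 .$$

**Definition.** The problem is *balanced* if $L>2$ and, at $\bar l=L$, the point $t=1/2$ is a global maximum of $s_P$. Equivalently, $s_P(t)\le0$ for all $t$ at $\bar l=L$.

This says that the symmetry is unbroken in the first moment. Nothing is assumed about pairs of solutions.

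### 1.2 What was known

The value $L$ was proposed as the threshold in [ZM08a, Z08, ZM08b]. These works located the stationary point of the second moment and verified numerically, on examples, that it dominates. Appendix B of [Z08] leaves the proof open. Zdeborová and Krzakala [ZK11] conjectured that $\mathbb EZ^2=O((\mathbb EZ)^2)$ in the satisfiable phase, and argued that planting is quiet.

On graphs with fluctuating degrees and no leaves, thresholds were proved for XOR-SAT [DM02, PS16] and for some uniquely extendible constraints [CM12]. Among the occupation problems this covers only the parity checks, which are polynomial. For the NP-complete ones, proofs exist on *regular* graphs: for 1-in-$K$ SAT [CFMR96, M16] and for 2-in-$K$ SAT [PP25]. The last paper lists $r$-in-$2r$ SAT and the non-regular ensembles among its open problems. The general theory of [CKM20] and the recent formula for the $K$-SAT threshold [P26] concern independent constraints, where leaves are present.

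Fluctuations of the degrees are a real obstacle. Two solutions can concentrate their disagreement on the low-degree variables, which raises the second moment above its regular counterpart.

### 1.3 Results

**Theorem 1.** *Let $A$ be balanced.*

*(a) If $\bar l>L$, then $Z=0$ with high probability.*

*(b) If $2<\bar l<L$, then in distribution*

$$\frac{Z}{2^Na^{-M}}\longrightarrow\frac1{\sqrt{1-\gamma(K-1)\lambda}}\prod_{j\ge1}(1+\lambda^j)^{X_j}e^{-\nu_j\lambda^j},\qquad \nu_j=\frac{[\gamma(K-1)]^j}{2j}, \tag{3}$$

*where the $X_j$ are independent Poisson variables of means $\nu_j$. The limit is almost surely positive and finite. In particular, solutions exist with high probability and $N^{-1}\ln Z\to s_{\rm sym}$ in probability. The planted ensemble, obtained by reweighting instances by $Z$, and the random ensemble are mutually contiguous.*

*For factor graphs without double edges the same holds with $X_1=0$.*

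The next statement supplies an infinite family. We call $A$ a *band* if $K\ge4$ is even and $A_r=1$ exactly for $r=r_0,r_0+2,\dots,K-r_0$, where $1\le r_0\le K/2$.

**Proposition 2.** *Every band is balanced.*

All five problems marked as balanced in [Z08] are bands. So is $K/2$-in-$K$ SAT for every even $K\ge4$, whose threshold is therefore

$$l_s=\frac{K\ln2}{K\ln2-\ln\binom K{K/2}} .$$

This equals $2.827,\ 3.576,\ 4.276$ for $K=4,6,8$. The odd parity checks are the bands with $r_0=1$. All other bands are NP-complete by Schaefer's theorem [S78].

## 2 The first moment

*We first reduce everything to the critical connectivity. Then we prove Proposition 2 and derive the consequences of balance needed later.*

### 2.1 Dependence on the connectivity

**Lemma 3.** *Let $R\in\{P,W\}$, and suppose $s_R\le0$ on $[0,1]$ at $\bar l=L$. If $\bar l<L$, then $s_R(t)<s_{\rm sym}$ for all $t\ne1/2$. If $\bar l>L$ and $R=P$, then $s_P(t)<0$ for all $t$.*

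*Proof.* At $t=0,1$ we have $s_P=-\infty$ and $s_W=0$. Let $0<t<1$, and let $\mathbb E^*$ be the average over the size-biased law $l\mathcal Q(l)/\bar l$. Up to terms independent of $c$,

$$\frac{s_R(t)}{\bar l}=\min_z\Big\{\mathbb E^*\frac{\ln(1+z^l)}l-t\ln z\Big\},\qquad \frac{s_R(t)-s_{\rm sym}}{\bar l}=\min_z\Big\{\mathbb E^*\frac1l\ln\frac{1+z^l}2-t\ln z\Big\}.$$

The first integrand strictly decreases in $l$. The second strictly increases in $l$ when $z\neq1$, by the power mean inequality. The minimizer differs from $1$ when $t\ne1/2$. Inserting the minimizer that belongs to $\bar l=L$ gives both claims. ∎

### 2.2 The bands

*Proof of Proposition 2.* We have $|S|\ge\binom K{K/2}>2^{K/2}$, so $L>2$. Let $B(t)=\sum_rA_r\binom Krt^r(1-t)^{K-r}$. Choosing $z=1$ and $x=t/(1-t)$ in (2) gives $s_P(t)\le\ln2+b^{-1}\ln B(t)$ at $\bar l=L$. As $B(1/2)=1/a$, it suffices to show that $B$ increases on $[0,1/2]$.

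For $r_0=1$ we have $B=[1-(1-2t)^K]/2$. Otherwise put $m=K-1$ and $i=r_0-1$. Differentiation gives $B'=K(T_i-T_{m-i+1})$, where

$$T_i=\sum_{j\ge i}(-1)^{j-i}\binom mjt^j(1-t)^{m-j}=m\binom{m-1}{i-1}\int_0^tu^{i-1}(1-2t+u)^{m-i}\,du .$$

The second form is the incomplete beta identity for a binomial tail. Passing from $T_i$ to $T_{m-i+1}$ keeps the prefactor and exchanges the two exponents. Since $m-i\ge i-1$ and $1-2t+u\ge u$, we get $B'\ge0$. ∎

### 2.3 Consequences of balance

From here to the end of Section 3, $A$ is balanced and $\bar l=L$. Put $p=L/(L-1)<2$.

**Lemma 4.** *For all $x>0$ and real $\eta$,*

$$P(x)\le(1+x^p)^{K/p},\qquad \mathbb Ee^{\eta\Sigma}\le e^{pK\eta^2/2},\qquad v\le1+1/\gamma\le p . \tag{4}$$

*Proof.* Given $x$, take $t=xP'(x)/(KP(x))$, so that the infimum over $x$ in (2) is attained at this $x$. Since $\ln(1+z^l)\ge H(t)+tl\ln z$, the condition $s_P(t)\le0$ yields

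$$\ln P(x)\le\frac Kp\big[H(t)+t\ln x^p\big]\le\frac Kp\ln(1+x^p).$$

As $|S|=2^{K/p}$, setting $x=e^{2\eta}$ gives $\mathbb Ee^{\eta\Sigma}\le\cosh(p\eta)^{K/p}\le e^{pK\eta^2/2}$.

If $v>0$, expanding the two Legendre transforms in (2) gives

$$s_P(\tfrac12+\delta)=2L\delta^2\Big(1-\frac1{1+\gamma}-\frac1v\Big)+o(\delta^2).$$

Hence $v\le1+1/\gamma$, and $1+1/\gamma\le p$ by (1). ∎

In particular $0\le v<2$, so $|\lambda|\le1/(K-1)$. We will use twice the standard estimate [A65, Lemma 4.7.1]

$$\binom Kr\ge\frac{e^{KH(r/K)}}{\sqrt{8r(1-r/K)}}\qquad(0<r<K). \tag{5}$$

We also set

$$I(\rho)=\ln2-H\Big(\frac{1-\rho}2\Big)=\frac{\rho^2}2+\frac{\rho^4}{12}+\frac{\rho^6}{30}+\cdots,$$

a series with nonnegative coefficients that sum to $\ln 2$.

We call $K/2$-in-$K$ SAT with $K\in\{4,6,8,10\}$ *exceptional*. All other balanced problems are *generic*.

**Lemma 5.** *A balanced problem has $K\ge4$, $K\ne5,7$, and $a\le\sqrt{2K}$. A generic problem with $K\le12$ obeys Table 1.*

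| $K$ | 4 | 6 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|
| $\lvert S\rvert\ge$ | 8 | 30 | 86 | 168 | 272 | 660 | 924 |
| $b\le$ | 1 | 1.094 | 1.574 | 1.608 | 1.913 | 1.634 | 2.149 |
| $L\ge$ | 4 | 5.48 | 5.08 | 5.59 | 5.22 | 6.73 | 5.58 |
| $bH\big(\frac1{2K+1}\big)\le$ | 0.349 | 0.297 | 0.353 | 0.332 | 0.367 | 0.293 | 0.361 |

*Table 1. The last three rows follow from the bound on $|S|$. Here and below, all decimals are values of elementary functions, rounded in the safe direction.*

*Proof.* The only admissible vector with $K\le3$ is $010$, and it has $L=2$.

Let $s_0$ be the smallest value of $|\Sigma|$ on $S$. Then $s_0\equiv K \pmod 2$ and $s_0^2\le vK<2K$. Also $s_0\neq1$, because $A$ is locked and symmetric. If $s_0=0$, then $|S|\ge\binom K{K/2}$, with at least $2K$ further patterns unless the problem is $K/2$-in-$K$. If $s_0>0$, then $|S|\ge2\binom K{(K+s_0)/2}$.

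*Arity $K\le12$.* Either $s_0\in\{0,2\}$, or $s_0=3$ with $K\in\{5,7,9,11\}$, or $s_0=4$ with $K\in\{10,12\}$. Three of these cases contradict (4).

- For $(K,s_0)=(5,3)$ or $(10,4)$ we have $L>2.9$. Hence $v\le p<1.6$, although $v\ge s_0^2/K\ge1.6$.
- For $(7,3)$ we have $L>4$. Hence $\gamma>c>3.5$ and $v<9/7=s_0^2/K$.

The remaining cases give the table. The bound $a\le\sqrt{2K}$ is then read off, also for the exceptional problems.

*Arity $K\ge13$.* If $s_0=0$, then (5) gives $a\le\sqrt{2K}$. Otherwise $I(\rho)\le\rho^2/2+\rho^4/5$ and (5) give

$$a\le\tfrac12\sqrt{2K}\,\exp\Big(\frac v2+\frac{v^2}{5K}\Big).$$

With $v<2$ this is at most $1.5\sqrt{2K}$, so $L>4.4$ and $v\le p<1.3$. Inserting $v<1.3$ gives $a\le\sqrt{2K}$. ∎

## 3 The second moment

*This section contains the maximization left open in [Z08]. We turn it into one inequality in one variable, and then treat the degrees and the constraint separately.*

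**Proposition 6.** *For every balanced problem, $s_W(t)\le0$ for all $t$ at $\bar l=L$.*

### 3.1 Reduction to one variable

Call $x\in(0,1]$ *good* if there is $z\in[0,1]$ with

$$b\,\overline{\ln(1+z^l)}+\ln W(x)\le K\ln(1+xz). \tag{6}$$

We claim that Proposition 6 follows if every $x$ is good. Since $W(x)=x^KW(1/x)$, we have $s_W(t)=s_W(1-t)$. Since also $s_W(0)=0$, we may assume $0<t\le1/2$.

Put $T(z)=\mathbb E^*[z^l/(1+z^l)]$, which increases from $0$ to $1/2$ on $[0,1]$. Because $l\ge2$,

$$zT'(z)=\mathbb E^*\frac{lz^l}{(1+z^l)^2}\ge T>T(1-T).$$

Hence $X(z)=T/[z(1-T)]$ is increasing, with $X(1)=1$. Choose $z_t$ with $T(z_t)=t$, and set $x=X(z_t)$.

The derivative in $z$ of the left side of (6) minus its right side has the sign of $X(z)-x$. So if $x$ is good, (6) holds at $z=z_t$. Finally, $xz_t=t/(1-t)$ gives $H(t)+t\ln(xz_t)=\ln(1+xz_t)$. Inserting $(z_t,x)$ in (2) gives $s_W(t)\le0$, as claimed.

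### 3.2 The degrees

We use three equivalent variables,

$$x,\qquad \epsilon=\frac x{1+x},\qquad \rho=1-2\epsilon .$$

As is customary in second moment computations (see e.g. [MRT11]), we expand in the Fourier basis:

$$F(\rho)=\mathbb E\prod_i(1+\rho\sigma_i\tau_i)=\frac{aW(x)}{(1+x)^K}=\sum_{j=0}^Kw_j\rho^j,\qquad w_j=\sum_{|J|=j}\Big(\mathbb E\prod_{i\in J}\sigma_i\Big)^2 . \tag{7}$$

The next lemma gives two tests. The first compares with the ordinary Poissonian ensemble, and must fail for very small $x$. The second uses the absence of leaves. Bounding (2) by explicit, non-optimal parameters is an idea used for XOR-SAT in [PS16].

**Lemma 7.** *(a) The point $x$ is good if*

$$F(\rho)\le e^{bI(\rho)},\qquad\text{equivalently}\qquad \ln W(x)+bH(\epsilon)\le K\ln(1+x). \tag{8}$$

*(b) Suppose $\ln W(x)\le Cx^2$ for all $x$, and that for some $z_0\in(0,1]$*

$$b\,g(z_0)\le K\ln(1+x_0z_0)-Cx_0^2 . \tag{9}$$

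*Then every $x\le x_0$ is good.*

*Proof.* (a) Put

$$y_0=1-\frac\epsilon L\ln x,\qquad y_1=1+\frac{1-\epsilon}L\ln x,\qquad z=\frac{y_1}{y_0}.$$

Since $W\ge1$, (8) implies $\epsilon\ln(1/x)\le H(\epsilon)\le Lx$. As $\epsilon=x(1-\epsilon)$, this gives $y_1\ge0$, so $z\in[0,1]$. By Jensen's inequality and (1),

$$\overline{\ln(1+z^l)}+L\ln y_0\le\ln[g(y_0)+g(y_1)]\le\ln(x^{-\epsilon}+x^{1-\epsilon})=H(\epsilon).$$

Moreover $1+xz=(1+x)/y_0$. Thus (8) implies (6).

(b) Take $z=z_0x/x_0$. We have $\overline{\ln(1+z^l)}\le g(z)\le(x/x_0)^2g(z_0)$, because $l\ge2$. By concavity, $\ln(1+xz)\ge(x/x_0)^2\ln(1+x_0z_0)$. So (9) implies (6). ∎

### 3.3 The constraint

The $w_j$ are nonnegative and vanish for odd $j$. We have $w_0=1$ and $w_2=\binom K2\lambda^2$. No two patterns of a locked constraint are at distance one, so $W(0)=1$ and $W'(0)=0$. By (7), this gives the sum rules

$$\sum_jw_j=a,\qquad \sum_j(K-j)\,w_j=\frac{aK}2 . \tag{10}$$

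Convexity of $j\mapsto\rho^j$ on $[0,K]$ then yields

$$F(\rho)\le\frac a2(1+\rho^K),\qquad\text{that is,}\qquad W(x)\le\sum_j\binom K{2j}x^{2j}\le e^{\binom K2x^2}. \tag{11}$$

We also have

$$w_2\le\frac K{2(K-1)},\qquad w_2\le\frac b2 . \tag{12}$$

The first bound is $|\lambda|\le1/(K-1)$, and it implies the second when $a\ge3$. For $2\le a\le3$ and $K\ge6$, (10) gives $w_2\le\frac34(a-2)\le b/2$. For $K=4$ we have $(a,w_2)=(2,0)$ or $(8/3,2/3)$.

The coefficients $d_j$ of the series $e^{bI(\rho)}$ are nonnegative, and

$$d_0=1,\qquad d_2=\frac b2,\qquad d_4=\frac{b(3b+2)}{24},\qquad d_6=\frac{b(5b^2+10b+8)}{240}.$$

For moderate $a$, it is enough to check (8) at a single point.

**Lemma 8.** *Let $a\le8$. If (8) holds at some $\rho_0\in(0,1)$, then it holds for all $\rho\le\rho_0$.*

*Proof.* The function $\rho^{-K}(e^{bI}-F)$ vanishes at $\rho=1$. It thus suffices to prove that it is convex in $\ln\rho$, which means

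$$\sum_{j\ge2}(K-j)^2w_j\rho^j\le\sum_{j\ge2}(K-j)^2d_j\rho^j . \tag{13}$$

For $K=4$ this follows from (12). For $K=6$ it suffices that $w_2+w_4/4\le b/2$. When $a\le3$, this follows from $4w_2+2w_4=3a-6$. The only other case is 3-in-6 SAT, where $w_2=w_4=3/5$ and $b>1.5$.

Now let $K\ge8$. Put $y=\rho^2$, $\theta=\frac{K-4}{K-2}$ and $\theta'=\frac{K-6}{K-2}$. By (10), the terms $j\ge4$ on the left of (13) sum to at most

$$(K-4)\,y^2\,\big[K(a/2-1)-(K-2)w_2\big].$$

Divide by $(K-2)^2y$ and use $K(K-4)\le(K-2)^2$. It remains to show, for $y\in[0,1]$, that

$$f(y)=d_2+d_4\theta^2y+d_6\theta'^2y^2-w_2(1-\theta y)-(a/2-1)y\ge0 .$$

By (12), $w_2(1-\theta)\le\omega_K:=K/[(K-1)(K-2)]$.

*Case $a\le4$.* Drop the $d_6$ term. What remains is linear in $y$, and nonnegative at $y=0$ by (12). At $y=1$ it is at least

$$\frac b2+\frac49d_4+1-2^{b-1}-\frac4{21}.$$

This is concave in $b\in[1,2]$ and exceeds $0.1$ at both ends.

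*Case $4\le a\le8$.* Here

$$d_2\ge\frac12+\frac a8,\qquad d_4\ge\frac a6,\qquad d_6\ge\frac a{10}.$$

Indeed, these hold at $a=4$ and $a=8$; moreover $d_2$ is concave in $a$, and $\ln d_4$ and $\ln d_6$ are concave in $b$.

Substituting these bounds gives $f\ge\tilde f=f_0-f_1y+f_2y^2$, with $f_0\ge a/10\ge f_2\ge0$. Since $\tilde f(y)=(1-y)(f_0-f_2y)+y\tilde f(1)$, we only need $\tilde f(1)\ge0$. This holds if

$$a\le a_K^*:=\frac{3/2-\omega_K}{3/8-\theta^2/6-\theta'^2/10}.$$

The sequence $a_K^*$ is increasing, and

$$a^*_8>4.5>\sqrt{20},\qquad a^*_{11}>5.6>\sqrt{30},\qquad a^*_{16}>7>\sqrt{48},\qquad a^*_{25}>8 .$$

Hence $a\le\min(8,\sqrt{2K})\le a_K^*$ for all $K\ge8$. ∎

For large $a$, we bound the second moment by the first one directly. We use the theorem of Baillon, Cominetti and Vaisman [BCV16]: a sum $Y$ of independent Bernoulli variables satisfies $\mathbb P(Y=r)\sqrt{\operatorname{Var}Y}\le0.469$ for every $r$.

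**Lemma 9.** *If $a\ge8$, then $F(\rho)\le\frac32(1-\rho^2)^{-1/2}$ for $0\le\rho<1$.*

*Proof.* Fix $\sigma\in S$ and flip each spin independently with probability $\epsilon$. Let $Y$ be the resulting number of occupied spins. Its mean is $Kt$, where $t=(1+\zeta)/2$ and $\zeta=\rho\Sigma/K$. By (7),

$$F(\rho)=a\,\mathbb E_\sigma\,\mathbb P(A_Y=1).$$

Fix $0<r<K$, and tilt the law of $Y$ by $y^Y$ so that its mean becomes $r$. This $y$ minimizes $y^{-r}\mathbb Ey^Y$. By the AM–GM inequality, $\mathbb Ey^Y\le(1-t+ty)^K$ for all $y>0$. Therefore

$$\mathbb P(Y=r)\le e^{KH(r/K)}t^r(1-t)^{K-r}\;\mathbb P_{\rm tilt}(Y=r). \tag{14}$$

Under the tilt, the spins have two occupation probabilities $p_1\ge p_2$, in proportions $\phi$ and $1-\phi$. Put $q_i=1-p_i$. Tilting preserves the odds ratio, so $p_2q_1=x^2p_1q_2$. Let $\omega=(\sqrt{p_1q_2}+\sqrt{p_2q_1})^2\le1$. Then $p_1-p_2=\rho\,\omega$, and Cauchy–Schwarz gives $\frac rK(1-\frac rK)\ge\phi(1-\phi)\,\omega$. Hence

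$$\operatorname{Var}_{\rm tilt}Y=r\Big(1-\frac rK\Big)-K\phi(1-\phi)(p_1-p_2)^2\ge(1-\rho^2)\,r\Big(1-\frac rK\Big).$$

Combining this with (14), (5) and [BCV16], we obtain

$$\mathbb P(Y=r)\le\frac{0.469\sqrt8}{\sqrt{1-\rho^2}}\binom Krt^r(1-t)^{K-r}.$$

We now sum over $r$. By (4),

$$a\sum_rA_r\binom Krt^r(1-t)^{K-r}\le\Big[\frac{(1+\zeta)^p+(1-\zeta)^p}2\Big]^{K/p}\le\big[1+(p-1)\zeta^2\big]^{K/p}\le e^{\Sigma^2/(KL)} .$$

The middle step holds because the bracket is a series in $\zeta^2$ with nonnegative coefficients, and equals $2^{p-1}\le p$ at $\zeta=1$.

Lemma 5 gives $K\ge32$ and $L\ge32/3$. Averaging the sub-Gaussian bound (4) over a Gaussian $\eta$ gives

$$\mathbb Ee^{\Sigma^2/(KL)}\le(1-2p/L)^{-1/2}=\sqrt{\frac{L-1}{L-3}}\le\sqrt{\frac{29}{23}} .$$

Finally, $0.469\sqrt{8\cdot29/23}<3/2$. ∎

### 3.4 The generic problems

We cut the interval at $x_0=1/(2K)$. Evaluating $\bar l$ and $g$ at $c=3,\ 3.5,\ 4.85,\ 5.35$ gives

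$$g(\tfrac12)\le0.124,\ \ 0.106,\ \ 0.065,\ \ 0.054\qquad\text{for}\qquad L\ge3.56,\ \ 3.93,\ \ 5.05,\ \ 5.50, \tag{15}$$

respectively. Write $b_K=\frac12\log_2(2K)$, so that $b\le b_K$ and $L\ge K/b_K$.

**Nearby solutions, $x\le x_0$ —** Apply Lemma 7(b) with $z_0=1/2$ and $C=\binom K2$, as allowed by (11). The right side of (9) is at least $\frac18+\frac3{32K}$. The left side $b\,g(1/2)$ is bounded as follows, using Table 1, (15) and (1).

- For $K=4$ it is at most $0.106$.
- For $6\le K\le11$ it is at most $1.913\cdot0.065<1/8$.
- For $12\le K\le14$ we have $L\ge5.5$, and it is at most $2.404\cdot0.054<0.13<\frac18+\frac3{32K}$.
- For $K\ge15$ it is at most $b_Ke^{-K/(2b_K)}$. This decreases in $K$ and is below $0.116$ at $K=15$.

**Distant solutions, $x\ge x_0$ —** Here $\rho\le\rho_0=\frac{2K-1}{2K+1}$, so $\rho^K\le1/e$. By (11),

$$bH(\epsilon)\le0.379<\ln\frac2{1+1/e}\quad\Longrightarrow\quad(8). \tag{16}$$

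Suppose first that $a\le8$. By Lemma 8, it is enough to check the premise of (16) at $\epsilon=1/(2K+1)$. For $K\le12$ this is the last row of Table 1. For $K\ge13$,

$$bH\Big(\frac1{2K+1}\Big)\le b_K\,\frac{1+\ln(2K+1)}{2K+1}.$$

The right side decreases in $K$ and is below $0.375$ at $K=13$.

Suppose now that $a\ge8$, so that $b\ge3$, $K\ge32$ and $w_2\le0.52$. We prove (8) in three ranges, using Lemma 9.

- *Range $\rho\le0.8$.* Put $y=\rho^2$. Since $F(0.8)\le2.5$ and the $w_j$ are nonnegative,
$$F\le1+w_2y+(y/0.64)^2(1.5-0.64w_2)\le1+0.52y+2.85y^2 .$$
On the other hand, $e^{3I}\ge1+1.5y+1.375y^2+y^3$. The difference is $y(0.98-1.475y+y^2)\ge0$.

- *Range $0.8\le\rho\le0.96$.* We need $3I(\rho)+\frac12\ln(1-\rho^2)\ge\ln\frac32$. With $\rho=\tanh u$, the $\rho$-derivative of the left side is $3u-\frac12\sinh2u$. This changes sign once, from positive to negative, so the minimum is at an endpoint. The endpoint values exceed $0.59$ and $0.51$, whereas $\ln\frac32<0.41$.

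- *Range $0.96\le\rho\le\rho_0$.* Here $\epsilon\le0.02$ and $I\ge0.595$. If (16) does not apply, then $bI\ge0.225/H(\epsilon)$. Lemma 9 gives $\ln F\le\frac12\ln(1/\epsilon)$, whence
$$H(\epsilon)\ln F\le\tfrac12\,\epsilon\ln(1/\epsilon)\ln(e/\epsilon)\le0.193 .$$
So $\ln F\le bI$.

By Lemma 7(a), every $x\ge x_0$ is good.

### 3.5 The four exceptional problems

For $K/2$-in-$K$ SAT we have $W(x)=\sum_j\binom{K/2}j^2x^{2j}\le e^{K^2x^2/4}$. We may thus take $C=K^2/4$.

**Arities 6, 8 and 10 —** Here $b\le1.679,\ 1.871,\ 2.023$ and $L\ge3.57,\ 4.27,\ 4.94$, respectively. Take $x_0=1/K$ and $z_0=1/2$. By (15),

$$b\,g(\tfrac12)\le0.215<\frac14-\frac1{8K},$$

which implies (9).

We next check the second form of (8) at $x_0$. We use $\ln W(1/6)<0.229$ for $K=6$, and $\ln W(x_0)\le1/4$ for $K=8,10$. The left sides are below $0.918,\ 0.903,\ 0.867$. The right sides are above $0.924,\ 0.942,\ 0.953$. Lemmas 7 and 8 now show that every $x$ is good.

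**Arity 4 —** This is the tightest case. We have

$$b=\log_2\tfrac83,\qquad W=1+4x^2+x^4,\qquad F=1+\tfrac23\rho^2+\rho^4 .$$

The equation $\bar l=L$ gives $1.85<c<1.855$. Hence $\gamma<2.2$, $g(2/5)<0.1015$ and $g(1/2)<0.1701$.

- *Range $x\le0.2$.* Condition (9) holds with $(x_0,z_0)=(1/5,2/5)$, since $b\,g(2/5)<0.144$ and $4\ln1.08-0.16>0.147$.

- *Range $0.2\le x\le0.38$.* Take $z=1/2$, for which $b\,\overline{\ln(1+z^l)}\le b\ln(1+g(\frac12))<0.223$. The function $W^{1/4}$ is convex, because $3W=1+x^4+(1+x)^4+(1-x)^4$. So it suffices to check $0.223+\ln W(x)\le4\ln(1+x/2)$ at the two endpoints. The left sides are below $0.373$ and $0.693$. The right sides are above $0.381$ and $0.695$.

- *Range $x\ge0.38$.* Here $y=\rho^2<0.202$. With $z=(1-u)/(1+u)$, inequality (6) becomes
$$b\;\overline{\ln\frac{(1+u)^l+(1-u)^l}2}+\ln F(\rho)\le4\ln(1+u\rho).$$
The logarithm under the average is at most $\binom l2u^2$, so the first term is at most $2\gamma u^2$. Take $u=0.4\rho$, and use $\ln F\le\frac23y+\frac79y^2$. It then suffices that
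$$0.704y+\tfrac23y+\tfrac79y^2\le1.6y-0.32y^2,$$
which holds for $y\le0.208$.

Every $x$ is good in all cases, and Proposition 6 is proved. ∎

## 4 From entropies to the number of solutions

*We compute the first two moments up to a factor $1+o(1)$. The remaining variance is then explained by the short cycles of the graph.*

### 4.1 Exact expressions

Consider $k=1$ or $k=2$ assignments, viewed as spin values $\sigma_e,\tau_e$ on the half-edges. Put

$$T=\sum_e\sigma_e\quad(k=1),\qquad T=\Big(\sum_e\sigma_e,\ \sum_e\tau_e,\ \sum_e\sigma_e\tau_e\Big)\quad(k=2).$$

Its dimension is $D=1$ or $3$, and it determines the number of half-edges of each type. We consider three laws of $T$:

- $p_V$, when the variables are independent and uniform;
- $p_C$, when the constraints carry independent uniform patterns from $S$;
- $p_E$, when the half-edges are independent and uniform.

Counting the matchings that respect types, the mean number of $k$-tuples of solutions with a given $T$ is

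$$(2^Na^{-M})^k\;p_C(T)\,\frac{p_V(T)}{p_E(T)} . \tag{17}$$

Let $Z'$ count the solutions in the window $|\sum_e\sigma_e|\le n^{3/5}$. For $k=2$ we restrict both assignments to this window.

### 4.2 Large deviations

Let $k=1$, and let $t$ be the fraction of occupied edges. Apply Chernoff's bound to $p_V$ and $p_C$ with fixed parameters $z$ and $x$, and Stirling's formula to $p_E$. This bounds (17) by $e^{N\Phi+o(N)}$, uniformly in $t$, where $\Phi$ is the expression in braces in (2) with $R=P$.

Let $k=2$, and let $t$ be the fraction of edges on which the assignments differ. In the window, $p_E=2^{-n}e^{nH(t)+o(n)}$. The same argument bounds (17) by $2^Na^{-M}e^{N\Phi+o(N)}$, now with $R=W$.

The expression $\Phi$ is continuous in $t$. So if $s_R$ lies strictly below a given level on a compact set, finitely many pairs $(z,x)$ give a uniform gap on that set.

For $\bar l>L$, Lemma 3 therefore makes $\mathbb EZ$ exponentially small. This proves Theorem 1(a).

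From now on $\bar l<L$. By Lemma 3 and Proposition 6, for every $\delta>0$ the terms with $|T|>\delta n$ contribute $o((2^Na^{-M})^k)$ in total.

### 4.3 The Gaussian region

Put $\xi=T/\sqrt n$ and $\kappa=(K-1)\lambda^2$. Under $p_E$, the covariance matrix of $\xi$ is the identity. Under $p_V$, it tends to $1+\gamma$ times the identity. Under $p_C$, it is diagonal, with entry $v$ for $k=1$ and entries $(v,v,1+\kappa)$ for $k=2$. We denote these entries by $v_i$.

Let $v^*=\max(v,1+\kappa)$. Then

$$\gamma(v^*-1)<1 . \tag{18}$$

Indeed, $\gamma(v-1)<1$ by (4), since $\gamma$ is strictly smaller than its value at $\bar l=L$. Also $\kappa=2w_2/K\le1/L$ by (12), while $\gamma\le\bar l<L$.

Degrees 2 and 3 both occur a linear number of times. Hence $p_V$ and $p_E$ satisfy local limit theorems on the same lattice, and uniformly for bounded $\xi$,

$$\frac{p_V}{p_E}\to(1+\gamma)^{-D/2}\exp\frac{\gamma|\xi|^2}{2(1+\gamma)} . \tag{19}$$

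For every $\varepsilon>0$ there are $\delta,C>0$ such that, when $|\xi|$ and $u$ are at most $\delta\sqrt n$,

$$p_V\le Cn^{-D/2}e^{-(\frac1{1+\gamma}-\varepsilon)|\xi|^2/2},\qquad p_E\ge C^{-1}n^{-D/2}e^{-(1+\varepsilon)|\xi|^2/2},$$

$$p_C(|\xi|\ge u)\le Ce^{-(1/v^*-\varepsilon)u^2/2}.$$

For the first bound, tilt $p_V$ by the vector $T/[(1+\gamma)n]$. The cubic error in the log-generating function is controlled by $\sum_i l_i^3=O(N)$. Under the tilt, the variables of degree two alone bound every point probability by $O(n^{-D/2})$. The second bound is Stirling's formula. The third is Chernoff's bound applied in a finite net of directions.

By (18), $\gamma/(1+\gamma)<1/v^*$. For small $\varepsilon$, the ratio $p_V/p_E$ restricted to $|T|\le\delta n$ is therefore uniformly integrable under $p_C$. Equation (19) and the central limit theorem for $p_C$ give

$$\sum_{|T|\le\delta n}p_C\,\frac{p_V}{p_E}\to\prod_{i=1}^D\big[1-\gamma(v_i-1)\big]^{-1/2},$$

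with or without the window. This also covers the degenerate case $v=0$. Consequently,

$$\mathbb EZ\sim\mathbb EZ'\sim\frac{2^Na^{-M}}{\sqrt{1-\gamma(K-1)\lambda}},\qquad \frac{\mathbb EZ'^2}{(\mathbb EZ')^2}\to\frac1{\sqrt{1-\gamma\kappa}} . \tag{20}$$

### 4.4 Short cycles

Let $X_{j,N}$ count the cycles through $j$ variables and $j$ constraints. In the configuration model these counts converge jointly to independent Poisson variables $X_j$ of means $\nu_j$. We use small subgraph conditioning in the following form [J95, Theorem 1 and Lemma 1].

*Let $Y\ge0$. Suppose that, under the law reweighted by $Y$, the joint factorial moments of the $X_{j,N}$ converge to those of independent Poisson variables of means $\nu_j(1+\delta_j)$, where $\delta_j>-1$. Suppose also that $\mathbb EY^2/(\mathbb EY)^2\to\exp\sum_j\nu_j\delta_j^2<\infty$. Then $Y/\mathbb EY$ converges in distribution, jointly with the cycle counts, to $\prod_j(1+\delta_j)^{X_j}e^{-\nu_j\delta_j}$. This limit is almost surely positive and has mean one.*

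Take $Y=Z'$. The reweighted law is generated in two steps. First draw an assignment and $M$ satisfying patterns, with the same value of $T$ in the window. Then match half-edges of equal spin uniformly.

In the window, $1/p_E\le e^{O(n^{1/5})}$. By (17) and (20), the first step thus has density at most $e^{O(n^{1/5})}$ with respect to independent uniform choices. Hoeffding's inequality and $l_i\le\ln N$ then give the following counts, except with superpolynomially small probability.

- There are $(\frac12+o(1))\gamma n$ ordered pairs of half-edges at a common variable of a given spin.
- There are $(\frac14+o(1))\,n(K-1)(1+\lambda\chi\chi')$ ordered pairs at a common constraint with given spins $(\chi,\chi')$.

Each compatible edge is present with probability $(2+o(1))/n$. Summing over the spins $\chi_1,\dots,\chi_j$ along a cycle, with $\chi_{j+1}=\chi_1$, the mean number of cycles tends to

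$$\nu_j\sum_{\chi_1,\dots,\chi_j}\prod_{i=1}^j\frac{1+\lambda\chi_i\chi_{i+1}}2=\nu_j(1+\lambda^j).$$

The same count factorizes for disjoint cycles. Distinct overlapping cycles form a subgraph with more edges than vertices, and contribute $(\ln N)^{O(1)}/N$. So the first hypothesis holds with $\delta_j=\lambda^j$, and $|\lambda|\le1/3$.

The second hypothesis is (20), because

$$\sum_j\nu_j\lambda^{2j}=-\tfrac12\ln(1-\gamma\kappa).$$

Since $\mathbb E(Z-Z')=o(\mathbb EZ)$, we obtain (3). The likelihood ratio $Z/\mathbb EZ$ of the planted ensemble has a positive limit of mean one. By Le Cam's first lemma, the two ensembles are mutually contiguous.

Graphs without double edges correspond to the event $X_{1,N}=0$, whose probability has a positive limit. The joint convergence gives the statement for them. Theorem 1 is proved. ∎

## 5 Conclusions and perspectives

### Key results

For a symmetric locked problem on truncated Poissonian graphs, an unbroken symmetry in the first moment is enough to make the annealed entropy exact in the whole satisfiable phase. The number of solutions then fluctuates only by a factor of order one, which is set by the short cycles.

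**Other degree distributions —** Section 4 uses the degree law only through $s_P$, $s_W$, $\gamma$, and the presence of two consecutive degrees. Both $\ln(1+z^l)$ and $l^2$ are convex in $l$. Theorem 1 therefore extends to every law on $l\ge2$ that charges two consecutive degrees and is smaller, in the convex order, than the truncated Poissonian law of the same mean. The threshold is again $L$, and (3) holds with the $\gamma$ of the new law.

**A recursion that does not preserve balance —** In [Z08], balanced vectors were generated by the rules $A\to0A0$ and $A\to01A10$. The second rule cannot be used freely. Three applications to $00100$ give $K=16$, with allowed values $r=1,3,5,8,11,13,15$. Then $|S|=22758$, $L>10$ and $v>1.18$. This violates (4), so the problem is not balanced.

### Some open problems

**(A) Non-factorized problems —** We do not treat asymmetric problems, such as 1-in-3 SAT without leaves, nor symmetric problems that are not balanced. The threshold predicted for them in general involves a distributional fixed point of belief propagation.

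**(B) The critical window —** The case $\bar l=L$, where $2^Na^{-M}$ can be of order one, is not covered.

**(C) Hardness —** By contiguity, an algorithm solves the planted instances with high probability if and only if it solves the random ones with high probability. Whether either task is hard in the clustered phase remains open.

## Bibliography

[A65] R. B. Ash, *Information Theory*, Interscience, 1965.

[BCV16] J.-B. Baillon, R. Cominetti, J. Vaisman, A sharp uniform bound for the distribution of sums of Bernoulli trials, *Combin. Probab. Comput.* 25 (2016); arXiv:0806.2350.

[CFMR96] C. Cooper, A. Frieze, M. Molloy, B. Reed, Perfect matchings in random $r$-regular, $s$-uniform hypergraphs, *Combin. Probab. Comput.* 5 (1996).

[CKM20] A. Coja-Oghlan, T. Kapetanopoulos, N. Müller, The replica symmetric phase of random constraint satisfaction problems, *Combin. Probab. Comput.* 29 (2020).

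[CM12] H. Connamacher, M. Molloy, The satisfiability threshold for a seemingly intractable random constraint satisfaction problem, *SIAM J. Discrete Math.* 26 (2012).

[DM02] O. Dubois, J. Mandler, The 3-XORSAT threshold, *Proc. FOCS*, 2002.

[J95] S. Janson, Random regular graphs: asymptotic distributions and contiguity, *Combin. Probab. Comput.* 4 (1995).

[M16] C. Moore, The phase transition in random regular exact cover, *Ann. Inst. Henri Poincaré D* 3 (2016).

[MRT11] A. Montanari, R. Restrepo, P. Tetali, Reconstruction and clustering in random constraint satisfaction problems, *SIAM J. Discrete Math.* 25 (2011).

[P26] D. Panchenko, The satisfiability threshold for random $K$-SAT and the zero-temperature Mézard–Parisi formula, arXiv:2611.35973.

[PP25] K. Panagiotou, M. Pasch, Satisfiability thresholds for regular occupation problems, *Combin. Probab. Comput.* (2025); arXiv:1811.00991.

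[PS16] B. Pittel, G. B. Sorkin, The satisfiability threshold for $k$-XORSAT, *Combin. Probab. Comput.* 25 (2016).

[S78] T. J. Schaefer, The complexity of satisfiability problems, *Proc. STOC*, 1978.

[Z08] L. Zdeborová, *Statistical Physics of Hard Optimization Problems*, PhD thesis, arXiv:0806.4112.

[ZK11] L. Zdeborová, F. Krzakala, Quiet planting in the locked constraint satisfaction problems, *SIAM J. Discrete Math.* 25 (2011).

[ZM08a] L. Zdeborová, M. Mézard, Locked constraint satisfaction problems, *Phys. Rev. Lett.* 101 (2008) 078702.

[ZM08b] L. Zdeborová, M. Mézard, Constraint satisfaction problems with isolated solutions are hard, *J. Stat. Mech.* (2008) P12004.
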